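\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.2cm,a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{\textbf{Definition}}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand\M{\mathbb{M}}
\newcommand\R{\mathbb{R}}
\newcommand\s{\mathbb{S}}
\newcommand\p{\mathsf{p}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ve{\varepsilon}

\title[Bilinear quasimode estimates via a weight]{$L^p$ bilinear quasimode estimates from a weighted linear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 58J40, 33C55}
\keywords{Laplacian, bilinear estimates, quasimodes, weighted estimates}

\begin{document}

\begin{abstract}
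We give a short proof of the $L^p$ bilinear quasimode estimates of Guo, Han and Tacy, for all $p\ge2$, all dimensions $n\ge2$ and all Laplace-like operators. The factor of higher frequency is treated as a weight, which gives mass $O(\rho)$ to each ball of radius $\rho$. The theorem then follows from the linear theory by the inequalities of Young and H\"older, without any comparison of the frequencies or directions of the two factors. One explicit family of spherical harmonics proves sharpness in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $(\M,g)$ is a closed Riemannian manifold of dimension $n\ge2$, and we put
$$d=n-1,\qquad p_c=\frac{2(n+1)}{n-1}.$$
By a theorem of Sogge \cite{So1}, an $L^2$ normalised solution of $-\Delta u=h^{-2}u$ obeys
\begin{equation}\label{eq:Sogge}
\|u\|_{L^p}\lesssim h^{-\delta(n,p)},\qquad
\delta(n,p)=\begin{cases}
\frac{n-1}{2}\left(\frac12-\frac1p\right)&\text{for }2\le p\le p_c,\\
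\frac{n-1}{2}-\frac np&\text{for }p_c\le p\le\infty.
\end{cases}
\end{equation}
Koch, Tataru and Zworski \cite{KTZ} proved the same bound for localised quasimodes of Laplace-like operators (Definitions \ref{def:qm}, \ref{def:loc} and \ref{def:Laplace}). For a product of two eigenfunctions, Burq, G\'erard and Tzvetkov \cite{BGT1,BGT2} found $L^2$ bounds that involve only the lower frequency, and applied them to nonlinear Schr\"odinger equations. Guo, Han and Tacy \cite{GHT} then obtained the sharp bounds for products of quasimodes in every $L^p$ with $p\ge2$. Our purpose is to give a simple proof of their theorem.

Let $\p(x,\xi)$ be a real smooth symbol and let $P_h=\p(x,hD)$. The main example is $P_h=-h^2\Delta-1$.

\begin{defn}[Quasimodes]\label{def:qm}
A normalised quasimode of $P_h$ is a family $u=u(h)$, $0<h\le h_0\ll1$, with $\|u\|_{L^2}\lesssim1$ and $\|P_hu\|_{L^2}\lesssim h$.
\end{defn}

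\begin{thm}[$L^p$ bilinear quasimode estimates \cite{GHT}]\label{thm:main}
Let $\p$ be Laplace-like, and let $u$ and $v$ be normalised, localised quasimodes of $P_h$ and $P_\sigma$, where $0<\sigma\le h\le h_0$. Then
$$\|uv\|_{L^p}\lesssim G_{n,p}(h,\sigma):=H_{n,p}(h)\,\sigma^{-\delta(n,p)},$$
where
$$H_{n,p}(h)=\begin{cases}
h^{-\frac14}&\text{for }n=2,\ 2\le p\le3,\\
h^{-\frac12}|\log h|^{\frac12}&\text{for }(n,p)=(3,2),\\
h^{-\frac{3(n-1)}4+\frac{n+1}{2p}}&\text{for all other }(n,p)\text{ with }2\le p\le p_c,\\
h^{-\frac{n-1}2}&\text{for }p_c\le p\le\infty.
\end{cases}$$
Apart from the logarithm at $(n,p)=(3,2)$, none of these bounds can be improved.
\end{thm}

The homogeneous form stated in \cite{GHT} follows on dividing $u$ and $v$ by their $L^2$ norms. As in that paper, spectral clusters are a special case.

\begin{thm}[$L^p$ bilinear spectral cluster estimates]\label{thm:cluster}
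Let $\beta\in C_0^\infty(\R)$ and $\beta_\lambda=\beta(\sqrt{-\Delta}-\lambda)$. For $2\le\lambda\le\mu$ and $2\le p\le\infty$,
$$\|\beta_\lambda f_1\cdot\beta_\mu f_2\|_{L^p}\lesssim G_{n,p}(\lambda^{-1},\mu^{-1})\|f_1\|_{L^2}\|f_2\|_{L^2}.$$
Apart from the logarithm, spherical harmonics on $\s^n$ attain these bounds.
\end{thm}

\subsection*{The method}
For $p\ge p_c$ it is enough to write $\|uv\|_{L^p}\le\|u\|_{L^\infty}\|v\|_{L^p}$. For $2\le p<p_c$ we use H\"older's inequality in the form
\begin{equation}\label{eq:Holder}
\|uv\|_{L^p}\le\|u\|_{L^r(\nu)}\Big(\int_\M|v|^{p_c}\Big)^{\delta(n,p)},\qquad d\nu=|v|^2dx,\qquad\frac1r=\frac1p-\delta(n,p).
\end{equation}
By \eqref{eq:Sogge}, the last factor is $O(\sigma^{-\delta(n,p)})$. By conservation of mass, $\nu(B(x,\rho))\lesssim\rho$ for all balls, uniformly in $\sigma$. For every measure with this property, Young's inequality gives $\|u\|_{L^r(\nu)}\lesssim H_{n,p}(h)$.

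The proof in \cite{GHT} estimates the $TT^*$ kernel of a product of two propagators, which oscillates at two scales. It distinguishes factors travelling in the same and in different directions, comparable and separated frequencies, and three ranges of time. It also calls on the restriction theorem of \cite{T}. None of this is needed here, because each factor is analysed on its own, in its own coordinates. The only oscillatory integral that we estimate is the one behind \eqref{eq:Sogge}.

\subsection*{Related literature}
The closest precedent is \cite{BGT2}, where the $L^2$ theorem is reduced to two linear estimates: an $L^2$ estimate for the high frequency and a dispersive estimate for the low one. We keep this division of roles. In \cite{BGT2} the two estimates are combined through mixed norms, in coordinates suited to both factors; see also \cite{BSS}. The measure $\nu$ makes both the mixed norms and the common coordinates unnecessary.

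The ingredients are known, and our contribution is to combine them through \eqref{eq:Holder}. The reduction to an evolution equation in Section \ref{sec:loc} is that of \cite{KTZ}, also used in \cite{GHT}. For eigenfunctions, the bound on $\nu(B(x,\rho))$ can be found in \cite{So2}. Proposition \ref{prop:weight} is an instance of the Stein--Tomas $TT^*$ argument. For eigenfunctions and arc length on a curve it is due to Burq, G\'erard and Tzvetkov \cite{BGT3}. Eigenfunction estimates for general measures with a ball growth condition were developed by Eswarathasan and Pramanik \cite{EP} and by Gao, Miao and Xi \cite{GMX}. For clusters on surfaces, our case $r=4$ is the trilinear estimate of \cite{BGT2} applied to $u\cdot u\cdot v$. A link between that estimate and the case $p=3$ is noted in \cite{GHT} for comparable frequencies.

Recently Gan, Zhang and Zhu \cite{GZZ} proved sharp $k$-linear estimates for Carleson--Sj\"olin operators and spectral clusters, for all $k\ge2$ and $1\le p\le\infty$. Their results contain Theorem \ref{thm:cluster} and remove its logarithm. We do not recover that improvement, and we have not compared our argument in detail with the proof of their oscillatory integral bounds.

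\subsection*{Organisation}
Section \ref{sec:loc} gives a local description of a single quasimode. Section \ref{sec:proof} deduces the upper bounds, and Section \ref{sec:sharp} the lower bounds. The textbook facts (A)--(D) that we use are stated in Section \ref{sec:app}, which also recalls the proof of \eqref{eq:Sogge}.

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. The constant $C$ may depend on $\M$, $\p$, $p$ and the data in Definitions \ref{def:qm} and \ref{def:loc}, but never on $h$ or $\sigma$.

\section{Semiclassical analysis and localisation}\label{sec:loc}

\begin{defn}[Localisation]\label{def:loc}
A normalised quasimode $u$ is localised if $u=\chi(x,hD)u+O_{C^\infty}(h^\infty)$ for some fixed $\chi\in C_0^\infty(T^*\M)$.
\end{defn}

This is the convention of \cite{KTZ}. In \cite{GHT} the remainder is written as $O_{L^2}(h^\infty)$, but it is then estimated in $L^\infty$. Some such reading is necessary, since a remainder controlled only in $L^2$ need not belong to $L^p$. Whatever the remainder, the main term $\chi(x,hD)u$ is a normalised, localised quasimode in our sense.

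\begin{defn}[Laplace-like symbols]\label{def:Laplace}
The symbol $\p$ is Laplace-like if, for each $x\in\M$, the gradient $\partial_\xi\p$ has no zero on $\{\xi:\p(x,\xi)=0\}$ and this hypersurface has definite second fundamental form.
\end{defn}

All the microlocal analysis that we need is in the next lemma. For an operator $Tf(x)=\int T(x,z)f(z)\,dz$ from $L^2(\R^d)$ to functions on $\M$, we set
$$K(x,x')=\int T(x,z)\overline{T(x',z)}\,dz.$$
This is the kernel of $TT^*$, whichever measure is put on $\M$.

\begin{lemma}\label{lem:local}
Let $u$ be a normalised, localised quasimode of a Laplace-like $P_h$. There are $N=O(1)$ operators $T_j$ and functions $f_j:\R\to L^2(\R^d)$ such that
\begin{equation}\label{eq:major}
|u(x)|\le C+\sum_{j=1}^N\int_\R\big|\big(T_jf_j(s)\big)(x)\big|\,ds,\qquad\int_\R\|f_j(s)\|_{L^2}\,ds\lesssim1.
\end{equation}
Each $T=T_j$ produces functions supported in a fixed compact part of a chart with coordinates $x=(t,y)\in\R\times\R^d$, and satisfies
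\begin{align}
\sup_t\|Tf(t,\cdot)\|_{L^2(\R^d)}&\lesssim\|f\|_{L^2},\label{eq:mass}\\
|K(x,x')|&\lesssim h^{-d}\big(1+\dist(x,x')/h\big)^{-d/2}.\label{eq:kernel}
\end{align}
\end{lemma}

\begin{proof}
\emph{The operator.} Fix $(x_0,\xi_0)\in T^*\M$. There are coordinates $x=(t,y)$ centred at $x_0$, with dual variables $\xi=(\tau,\eta)$, a real $a\in C_0^\infty(\R^n\times\R^d)$ and a smooth $e$ such that
\begin{equation}\label{eq:factor}
\tau-a(x,\eta)=e(x,\xi)\p(x,\xi)\ \text{ near }(0,\xi_0),\qquad\det\partial_\eta^2a(0,\eta_0)\ne0.
\end{equation}
Indeed, if $\p(x_0,\xi_0)=0$, choose coordinates with $\partial_\tau\p\ne0$ and write $\{\p=0\}$ locally as a graph $\tau=a(x,\eta)$. Then $\partial_\eta^2a$ is a nonzero multiple of the second fundamental form. If $\p(x_0,\xi_0)\ne0$, take $a=|\eta|^2$ near the point and define $e$ by division.

Let $A(t)=a^w(t,y,hD_y)$, and let $U(t)$ be the unitary solution of $hD_tU=A(t)U$, $U(0)=\mathrm{Id}$. Take a cutoff $c(x,\eta)$ of small support, equal to $1$ near $(0,\eta_0)$, and define
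$$Tf(t,\cdot)=c(t,y,hD_y)U(t)f.$$
Then \eqref{eq:mass} holds by unitarity.

\emph{The kernel.} By the parametrix (B) and Plancherel's theorem,
$$K(x,x')=(2\pi h)^{-d}\int e^{\frac ih(\phi(x,\eta)-\phi(x',\eta))}b(x,\eta)\overline{b(x',\eta)}\,d\eta+O(h^\infty),$$
where $b$ is supported near $(0,\eta_0)$ and $\partial_x\phi(0,\eta)=(a(0,\eta),\eta)$. Write $x-x'=|x-x'|\,\omega$ with $\omega=(\omega_1,\omega')\in\s^{n-1}$. Then
$$\phi(x,\eta)-\phi(x',\eta)=|x-x'|\,\Phi,\qquad\Phi=\omega\cdot\int_0^1\partial_x\phi\big(x'+s(x-x'),\eta\big)\,ds.$$
Regard $x$, $x'$ and $\omega$ as independent parameters. At $x=x'=0$ we have $\Phi=\omega_1a(0,\eta)+\omega'\cdot\eta$. If $\omega_1\ne0$, this has an invertible Hessian at $\eta_0$. If $\omega_1=0$, it has a nonzero gradient. Since $\s^{n-1}$ is compact, the stationary phase bound (C) gives \eqref{eq:kernel} once $\supp c$ is small enough.

\emph{Duhamel's formula.} Let $w=\chi_0(x,hD)u$, quantised in this chart, where $\chi_0$ is supported in a small neighbourhood of $(0,\xi_0)$ on which $c=1$ and \eqref{eq:factor} holds. By the calculus (A),
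$$(hD_t-A)w=(e\chi_0)(x,hD)P_hu+O_{L^2}(h)=O_{L^2}(h),\qquad w=c(t,y,hD_y)w+O_{L^\infty}(h^\infty).$$
Put
$$f(s)=\partial_s\big(U(s)^*w(s,\cdot)\big)=\tfrac ih\,U(s)^*\big(hD_s-A(s)\big)w(s,\cdot).$$
As $w$ is supported in a fixed time interval, the Cauchy--Schwarz inequality gives $\int\|f(s)\|_{L^2}ds\lesssim1$. Moreover $w(t,\cdot)=U(t)\int_{-\infty}^tf(s)\,ds$, and hence
$$w(t,y)=\int_{-\infty}^t\big(Tf(s)\big)(t,y)\,ds+O(h^\infty).$$
Finitely many of these neighbourhoods cover $\supp\chi$. By a partition of unity, $u$ is a finite sum of such functions $w$ plus $O_{L^\infty}(h^\infty)$. This proves \eqref{eq:major}.
\end{proof}

By \eqref{eq:major} and Minkowski's inequality, for any finite Borel measure $\nu$ on $\M$,
\begin{equation}\label{eq:transfer}
\|u\|_{L^r(\nu)}\lesssim\nu(\M)^{1/r}+\max_j\|T_j\|_{L^2\to L^r(\nu)},\qquad1\le r\le\infty.
\end{equation}

\section{Proof of the $L^p$ bilinear quasimode estimates}\label{sec:proof}
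In this section $u$ and $v$ are as in Theorem \ref{thm:main}.

\subsection{The high frequency factor}

\begin{lemma}\label{lem:ball}
For every ball $B\subset\M$ of radius $\rho>0$, we have $\int_B|v|^2\,dx\lesssim\rho$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:transfer} to $v$, with $r=2$ and the measure $\mathbf 1_B\,dx$. The volume of $B$ is $O(\rho)$. In the chart of $T_j$, the part of $B$ on which $T_jf$ can be nonzero lies in a slab $|t-t_0|\lesssim\rho$. So \eqref{eq:mass} gives $\|T_jf\|_{L^2(B)}^2\lesssim\rho\|f\|_{L^2}^2$.
\end{proof}

\subsection{The low frequency factor}

\begin{prop}\label{prop:weight}
Let $\nu$ be a Borel measure on $\M$ with $\nu(B(x,\rho))\lesssim\rho$ for all $x$ and $\rho$. For $2\le r<\infty$,
$$\|u\|_{L^r(\nu)}\lesssim\begin{cases}
h^{-\frac14}&\text{if }n=2,\ r\le4,\\
h^{-\frac12}|\log h|^{\frac12}&\text{if }(n,r)=(3,2),\\
h^{-\frac{n-1}2+\frac1r}&\text{otherwise}.
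\end{cases}$$
\end{prop}

\begin{proof}
Since $\nu(\M)\lesssim1$, it suffices by \eqref{eq:transfer} to bound $\|T\|_{L^2\to L^r(\nu)}$ for each $T=T_j$. The square of this norm is the norm of the operator with kernel $K$ from $L^{r'}(\nu)$ to $L^r(\nu)$.

We have $\nu(B(x,\rho))\lesssim\min(\rho,1)$. By the layer cake formula, it follows that
$$\int_\M F(\dist(x,x'))\,d\nu(x')\lesssim\int_0^1F(\rho)\,d\rho$$
for every continuous decreasing $F\ge0$. Young's inequality (D) and \eqref{eq:kernel} therefore give
$$\|T\|_{L^2\to L^r(\nu)}^2\lesssim\sup_x\|K(x,\cdot)\|_{L^{r/2}(\nu)}\lesssim h^{-d}\Big(\int_0^1(1+\rho/h)^{-rd/4}\,d\rho\Big)^{2/r}.$$
The integral is $O(h)$ if $rd>4$, $O(h|\log h|)$ if $rd=4$, and $O(h^{rd/4})$ if $rd<4$. This is the claim, except when $(n,r)=(2,4)$.

In that case $|K(x,x')|\lesssim h^{-1/2}\dist(x,x')^{-1/2}$, and $\nu\{x':\dist(x,x')^{-1/2}>s\}\lesssim s^{-2}$. Thus $K(x,\cdot)$ is $O(h^{-1/2})$ in weak $L^2(\nu)$. The weak form of (D) gives $\|T\|_{L^2\to L^4(\nu)}^2\lesssim h^{-1/2}$.
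\end{proof}

\subsection{The product}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
For $p\ge p_c$, combine $\|uv\|_{L^p}\le\|u\|_{L^\infty}\|v\|_{L^p}$ with \eqref{eq:Sogge}. For $2\le p<p_c$, write $\delta=\delta(n,p)$ and define $r\in[2,\infty)$ by
$$\frac1r=\frac1p-\delta=\frac{n+1}{2p}-\frac{n-1}4.$$
Then $p/r+p\delta=1$ and $2p/r+p_c\,p\delta=p$, so that
$$|uv|^p=\big(|u|^r|v|^2\big)^{p/r}\big(|v|^{p_c}\big)^{p\delta}.$$
H\"older's inequality now gives \eqref{eq:Holder}. Since $\delta(n,p_c)=1/p_c$, the bound \eqref{eq:Sogge} says that $\int|v|^{p_c}\lesssim\sigma^{-1}$. Hence
$$\|uv\|_{L^p}\lesssim\|u\|_{L^r(|v|^2dx)}\,\sigma^{-\delta}.$$
By Lemma \ref{lem:ball}, Proposition \ref{prop:weight} applies to $d\nu=|v|^2dx$. Its three cases are the first three cases of $H_{n,p}$. Indeed, for $n=2$ we have $r\le4$ exactly when $p\le3$; we have $r=2$ exactly when $p=2$; and $-\frac{n-1}2+\frac1r=-\frac{3(n-1)}4+\frac{n+1}{2p}$.
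\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:cluster}]
Let $\|f\|_{L^2}=1$ and $h=\lambda^{-1}$. By the spectral theorem, $\beta_\lambda f$ is a normalised quasimode of $-h^2\Delta-1$, and it is fixed by $\psi(-h^2\Delta)$ for some $\psi\in C_0^\infty(\R)$ independent of $h$. It is therefore localised, by (A). So Theorem \ref{thm:main} applies when $\lambda\ge h_0^{-1}$. When $\lambda<h_0^{-1}$, the factor $\beta_\lambda f_1$ is bounded and \eqref{eq:Sogge} suffices.
\end{proof}

\begin{rmk}
We did not use that $u$ and $v$ are quasimodes for the same symbol, and we used only that the second fundamental form is nondegenerate.
\end{rmk}

\section{Sharpness of the $L^p$ bilinear estimates}\label{sec:sharp}
A normalised spherical harmonic of degree $k=\lfloor1/h\rfloor$ is a localised quasimode of $-h^2\Delta-1$ on $\s^n$. One construction therefore serves for both theorems. The idea of superposing Gaussian beams through a point, and the three configurations below, come from \cite{GHT}; see \cite{GZZ} for further examples. We integrate the beams, as in Laplace's formula for zonal harmonics, and use their exact inner products.

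\subsection{Spherical harmonics}
Write points of $\s^n\subset\R^{n+1}$ as $(x_0,x')$, with $x'=(x_1,x'')\in\R\times\R^d$. Fix a small $\ve>0$. For $k\ge1$ and $k^{-1/2}\le\theta\le1$, the set
$$R_{k,\theta}=\Big\{x\in\s^n:\ x_0>0,\ |x_1|\le\frac{\ve}{k\theta^2},\ |x''|\le\frac\ve{k\theta}\Big\}$$
has volume $\approx(k\theta^2)^{-1}(k\theta)^{-d}$.

\begin{lemma}\label{lem:harm}
There is an $L^2$ normalised spherical harmonic $Y_{k,\theta}$ of degree $k$ such that $|Y_{k,\theta}|\gtrsim(k\theta)^{d/2}$ on $R_{k,\theta}$.
\end{lemma}

\begin{proof}
For $\omega\in\s^{n-1}$, the polynomial $q_\omega=(x_0+i\omega\cdot x')^k$ is harmonic. Let
$$Z=\int_{|\omega-e_1|\le\theta}q_\omega\,d\omega.$$
If $\gamma$ is the standard Gaussian measure on $\R^{n+1}$, then
$$\int e^{s(x_0+i\omega\cdot x')+\tilde s(x_0-i\tilde\omega\cdot x')}\,d\gamma=e^{s\tilde s(1+\omega\cdot\tilde\omega)}.$$
Comparing coefficients of $(s\tilde s)^k$ and passing to polar coordinates, we find
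$$\langle q_\omega,q_{\tilde\omega}\rangle_{L^2(\s^n)}=\|q_{e_1}\|_{L^2}^2\Big(\frac{1+\omega\cdot\tilde\omega}2\Big)^k\lesssim k^{-d/2}e^{-k|\omega-\tilde\omega|^2/4}.$$
Here we used $\|q_{e_1}\|_{L^2}^2=\int_{\s^n}(1-|x''|^2)^k\lesssim k^{-d/2}$. Integration in $\tilde\omega$ and $\omega$ gives $\|Z\|_{L^2}^2\lesssim k^{-d}\theta^d$.

Now let $x\in R_{k,\theta}$ and $z=x_0+ix_1$. Then $|z|^2=1-|x''|^2\ge1-\ve^2/k$, so $|z|^k\approx1$. For $|\omega-e_1|\le\theta$ we have
$$|(\omega-e_1)\cdot x'|\le\tfrac12\theta^2|x_1|+\theta|x''|\le2\ve/k,$$
and so $q_\omega(x)=z^k(1+O(\ve))$. Thus $|Z(x)|\gtrsim\theta^d$, and we take $Y_{k,\theta}=Z/\|Z\|_{L^2}$.
\end{proof}

\subsection{Products}
Let $k=\lfloor1/h\rfloor\le l=\lfloor1/\sigma\rfloor$, and take $u=Y_{k,\theta}$ and $v=Y_{l,\vartheta}$. Whenever $R_{l,\vartheta}\subset R_{k,\theta}$, Lemma \ref{lem:harm} gives
$$\|uv\|_{L^p}\gtrsim(k\theta)^{\frac d2}(l\vartheta)^{\frac d2-\frac dp}(l\vartheta^2)^{-\frac1p}.$$
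The inclusion holds for each of the following choices.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|l}
\text{range}&\theta&\vartheta&\text{lower bound}\\\hline
p_c\le p\le\infty&1&1&k^{\frac{n-1}2}\,l^{\frac{n-1}2-\frac np}\\
2\le p\le p_c&1&(k/l)^{1/2}&k^{\frac{3(n-1)}4-\frac{n+1}{2p}}\,l^{\frac{n-1}4-\frac{n-1}{2p}}\\
n=2,\ 2\le p\le3&k^{-1/2}&l^{-1/2}&k^{\frac14}\,l^{\frac14-\frac1{2p}}
\end{array}$$
For every $n$ and $p$, one of these is comparable to $G_{n,p}(h,\sigma)$, with the logarithm omitted at $(3,2)$. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:cluster}.

\section{Appendix: Standard facts}\label{sec:app}

\subsection*{(A) The calculus}
See \cite[Chapters 4, 9 and 14]{Zw}. Symbols that are bounded with all their derivatives give operators that are uniformly bounded on $L^2$. Real symbols give self-adjoint operators in the Weyl quantisation. If one of the symbols $a_1,a_2$ is compactly supported, then
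$$a_1(x,hD)a_2(x,hD)=(a_1a_2)(x,hD)+O_{L^2\to L^2}(h).$$
If in addition their supports are disjoint, the composition is $O_{L^2\to C^\infty}(h^\infty)$. A change of coordinates or of quantisation alters a compactly supported symbol by $O(h)$, and preserves its support modulo $O(h^\infty)$. For $\psi\in C_0^\infty(\R)$, the operator $\psi(-h^2\Delta)$ has a compactly supported symbol, modulo $O_{L^2\to C^\infty}(h^\infty)$.

\subsection*{(B) The parametrix}
See \cite[Section 10.2]{Zw} or \cite[Section 4]{KTZ}. Let $a\in C_0^\infty(\R^n\times\R^d)$ be real and let $U(t)$ be as in Section \ref{sec:loc}. For small $|t|$, the problem
$$\partial_t\phi=a(x,\partial_y\phi),\qquad\phi(0,y,\eta)=y\cdot\eta$$
has a smooth solution, and $\partial_y\phi=\eta+O(|t|)$. If $c\in C_0^\infty(\R^n\times\R^d)$ is supported in a small enough time interval about $0$, then
$$c(t,y,hD_y)U(t)f=(2\pi h)^{-d/2}\int e^{\frac ih\phi(x,\eta)}b(x,\eta)\,\mathcal F_hf(\eta)\,d\eta+O_{L^\infty}\big(h^\infty\|f\|_{L^2}\big).$$
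Here $\mathcal F_h$ is the unitary semiclassical Fourier transform. The amplitude $b$ is bounded in $C^\infty$ uniformly in $h$, and is supported where $(x,\partial_y\phi)\in\supp c$. The formula is often stated with the cutoff on the right of $U(t)$. The form above follows by inserting such a cutoff, using Egorov's theorem, and applying $c(t,y,hD_y)$ under the integral sign.

\subsection*{(C) Stationary phase}
See \cite[Theorems 7.7.1 and 7.7.6]{Ho}. Let $\Phi(\eta;z)$ be real and smooth, with $\eta\in\R^d$. Suppose that $\partial_\eta\Phi\ne0$ or $\det\partial_\eta^2\Phi\ne0$ at $(\eta_0;z_0)$. Then, for $z$ near $z_0$, for $b$ supported near $\eta_0$ and for $\lambda\ge0$,
$$\Big|\int e^{i\lambda\Phi(\eta;z)}b(\eta)\,d\eta\Big|\lesssim(1+\lambda)^{-d/2}\|b\|_{C^m},$$
where $m$ depends only on $d$.

\subsection*{(D) Young's inequality}
See \cite[Theorems 6.18 and 6.36]{Fo}. Let $\nu$ be a $\sigma$-finite measure, let $2\le r<\infty$, and let $|K(x,x')|=|K(x',x)|$. The operator with kernel $K$ maps $L^{r'}(\nu)$ to $L^r(\nu)$ with norm at most $C_r\sup_x\|K(x,\cdot)\|_{L^{r/2}(\nu)}$. If $r>2$, the norm of $L^{r/2}(\nu)$ may be replaced by the weak $L^{r/2}(\nu)$ quasinorm.

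\subsection*{The linear estimate}
For completeness we recall, following \cite{KTZ}, how \eqref{eq:Sogge} for quasimodes comes from Lemma \ref{lem:local}. Write $T(t)f=Tf(t,\cdot)$. The operator $T(t)T(s)^*$ has norm $O(1)$ on $L^2$, by \eqref{eq:mass}. It has norm $O((h|t-s|)^{-d/2})$ from $L^1$ to $L^\infty$, by \eqref{eq:kernel}. By the Riesz--Thorin theorem, it has norm $O((h|t-s|)^{-2/p_c})$ from $L^{p_c'}$ to $L^{p_c}$. The weak form of (D) in the time variable gives $\|T\|_{L^2\to L^{p_c}}\lesssim h^{-1/p_c}$. Also $\|T\|_{L^2\to L^\infty}^2=\sup_xK(x,x)\lesssim h^{-d}$. With \eqref{eq:transfer}, this proves \eqref{eq:Sogge} for $p=p_c$ and $p=\infty$. The case $p=2$ is trivial, and H\"older's inequality gives the rest.

\end{document}
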